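\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\h}{{\mathrm h}}
\newcommand{\qfh}{{\mathrm{qfh}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Pet}{\Pi_\infty^{\et}}
\newcommand{\Ptau}{\Pi_\infty^{\tau}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{A stalkwise proof of the étale symmetric Künneth theorem}
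\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-projective scheme over a separably closed field in which the prime $l$ is invertible. Hoyois proved that, after $\Z/l$-localization, the étale homotopy type commutes with the symmetric powers of $X$. We give a short proof on the small étale site. It replaces qfh descent by the computation of a stalk, where the assertion becomes the Yoneda lemma.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

In this note we give a short proof of the étale symmetric Künneth theorem of Hoyois \cite[Theorem 5.6]{Hoyois}. For $X$ quasi-projective over a separably closed field $k$ and $l$ a prime invertible in $k$, this is a canonical equivalence
\begin{equation*}\tag{$*$}\label{eqn:intro}
L_{\Z/l}\Pet(\Sym^dX)\simeq L_{\Z/l}\Sym^d\Pet(X).
\end{equation*}
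On the left is the étale homotopy type of the scheme $X^d/\Sigma_d$, on the right is the strict symmetric power of the étale homotopy type of $X$, and both are localized at $\Z/l$-homology. The theorem includes the same formula for the h and qfh homotopy types, and we prove all three cases (Theorem~\ref{thm:main}).

Write $o(H)$ for the set of orbits of a subgroup $H\subset\Sigma_d$ on $\{1,\dotsc,d\}$. The two sides of \eqref{eqn:intro} are linked by maps
\[
\Pet(\Sym^dX)\xleftarrow{\ \alpha\ }\colim_H\Pet(X^{o(H)})\xrightarrow{\ \beta\ }\colim_H(\Pet X)^{o(H)}=\Sym^d\Pet(X),
\]
the colimits being indexed by the orbit category of $\Sigma_d$. These maps are implicit in \cite{Hoyois}. The ordinary Künneth formula takes care of $\beta$. The part specific to symmetric powers is $\alpha$, and the obstacle there is that the morphisms $X^{o(H)}\to\Sym^dX$ are not étale. Hoyois overcomes it by changing the topology. He shows that the action groupoid is a qfh hypercover of $\Sym^dX$ and that strict symmetric powers preserve discrete sheaves, extends the homotopy type to a colimit-preserving functor on qfh sheaves, and returns to the étale topology by Voevodsky's comparison theorem.

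We use instead that these morphisms are \emph{finite}. The effect of $\alpha$ on cohomology can therefore be examined over one geometric point of $\Sym^dX$ at a time. Over such a point $X^d$ is a single orbit, so its fixed-point sets form a representable presheaf on the orbit category, and the Yoneda lemma concludes. This shortens the proof in three ways:
\begin{enumerate}
\item The proof of \eqref{eqn:intro} involves no topology but the étale one. The comparison theorem is quoted only at the very end, to translate the finished result into the h and qfh topologies.
\item We need nothing about strict symmetric powers beyond their definition. In particular, we do not relate them to quotients of CW complexes or of sheaves.
\item No hypercovers occur, for $\alpha$ or for $\beta$, and the only property of $L_{\Z/l}$ that we use is that it inverts $\Z/l$-homological equivalences.
\end{enumerate}
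Like Hoyois, we quote the ordinary Künneth formula in étale cohomology; see Remark~\ref{rmk:kunneth} for why it has to appear. No result of \cite{Hoyois} is used. We do not revisit the application to motivic Eilenberg--Mac Lane spaces given in the second part of that paper.

\subsection*{Conventions}
Limits and colimits of spaces, pro-spaces, and sheaves of spaces are taken in the $\infty$-categorical sense of \cite{HTT}. In addition:
\begin{itemize}
\item $l$ is a prime, tensor products are over $\Z/l$, and omitted coefficients are $\Z/l$;
\item the cohomology of a scheme is étale cohomology unless otherwise indicated;
\item a geometric point of $Z$ is a morphism $z\colon\Spec\Omega\to Z$ with $\Omega$ an algebraically closed field, and $W(z)$ is the set of lifts of $z$ to a $Z$-scheme $W$.
\end{itemize}

\subsection*{Historical note}
The symmetric Künneth formula for cohomology with proper support is due to Deligne \cite[XVII, 5.5.21]{SGA4}. For proper algebraic spaces, homotopical versions were obtained by Tripathy \cite{Tripathy}, who assumes normality and builds on Deligne's formula, and by Chough \cite{Chough} (see also \cite{Haine}). Haine, Holzschuh, and Wolf \cite[Remarks 4.29 and 4.30]{HHW} point out that the arguments of Chough and Hoyois apply over other base fields once a Künneth formula is available.

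The tools used below are classical. Proposition~\ref{prop:quotient} is an étale analogue of the description of an orbit space as a homotopy colimit of fixed-point spaces \cite[Chapter 4, Lemma A.3]{Farjoun}, which is also the source of Hoyois's definition of $\Sym^d$. Verifying descent on geometric fibers is the method of Deligne and Saint-Donat \cite[V\textsuperscript{bis}]{SGA4}. For finite group actions on varieties, Rickard \cite{Rickard} and Symonds \cite{Symonds} constructed complexes that govern the étale cohomology of fixed loci and quotients, and a sheaf-theoretic form of Bredon cohomology for topological spaces is developed in \cite{AMN}. The contribution of this note is the observation that a direct fiberwise argument suffices for \eqref{eqn:intro}.

\section{Pro-spaces and homotopy types}

The $\infty$-category $\Pro(\mathcal S)$ of pro-spaces has small colimits and finite products, the product of $P=(P_i)_i$ and $Q=(Q_j)_j$ being $(P_i\times Q_j)_{i,j}$. For an abelian group $M$ one sets $H^n(P,M)=\colim_iH^n(P_i,M)$. Then $\Map(P,K(M,n))$ is an $n$-truncated loop space whose $s$th homotopy group is $H^{n-s}(P,M)$.

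A map of pro-spaces is a \emph{$\Z/l$-homological equivalence} if it induces isomorphisms of the pro-vector spaces $H_n(P)=(H_n(P_i))_i$ for all $n$. The functor $L_{\Z/l}$ is the localization of $\Pro(\mathcal S)$ at these maps. We record their standard properties (compare \cite{Isaksen}).

\begin{lemma}\label{lem:homological}
A map of pro-spaces is a $\Z/l$-homological equivalence if and only if it induces an isomorphism on $H^*(-,M)$ for every $\Z/l$-module $M$. Such maps are stable under colimits and finite products.
\end{lemma}

\begin{proof}
As $\Z/l$ is a field, the pro-vector space $H_n(P)$ corepresents the functor $M\mapsto H^n(P,M)$, which gives the first claim. The maps in question are thus those inverted by all the functors $\Map(-,K(M,n))$ with $M$ a $\Z/l$-module, and these functors turn colimits into limits. For products, use the natural isomorphism of pro-vector spaces $H_n(P\times Q)\cong\bigoplus_{a+b=n}H_a(P)\otimes H_b(Q)$.
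\end{proof}

The \emph{étale homotopy type} $\Pet W$ of a scheme $W$ is the shape of its étale $\infty$-topos \cite[\S7.1.6]{HTT}. This means that
\[
\Map(\Pet W,K)\simeq\Gamma(W,K_W)
\]
naturally in $W$ and in the space $K$, where $K_W$ is the constant étale sheaf with value $K$. Taking $K=K(M,n)$ gives $H^n(\Pet W,M)\cong H^n(W,M)$ \cite[\S7.2.2]{HTT}. This respects cup products, which on both sides come from the pairings of Eilenberg--Mac Lane spaces. For $W$ Noetherian, the h and qfh topologies of \cite{Voevodsky} define homotopy types in the same way, and change of topology gives natural maps $\Pi_\infty^\h W\to\Pi_\infty^\qfh W\to\Pet W$.

\section{Quotients by finite groups}\label{sec:quotients}

In this section $M$ is any abelian group, $n\geq0$, and $K=K(M,n)$. For a morphism of schemes $f\colon W\to Z$, let $\F_W=f_*K_W$. This is the $n$-truncated sheaf
\[
U\mapsto\Map(\Pet(U\times_ZW),K)
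\]
on the small étale site of $Z$, and it is a contravariant functor of the $Z$-scheme $W$.

We need one fact about finite morphisms \cite[VIII, 5.5 and 5.6]{SGA4}: if $f$ is finite and $z$ is a geometric point of $Z$, then
\begin{equation}\label{eqn:finite}
(f_*M)_z\xrightarrow{\ \sim\ }\prod_{W(z)}M\qquad\text{and}\qquad R^sf_*M=0\quad\text{for }s>0.
\end{equation}

\begin{lemma}\label{lem:stalk}
For $W$ finite over $Z$, there is an equivalence $(\F_W)_z\simeq\Map(W(z),K)$, natural in $W$.
\end{lemma}

\begin{proof}
For each étale neighborhood $U$ of $z$ there is a tautological morphism $\coprod_{W(z)}\Spec\Omega\to U\times_ZW$, natural in $U$ and $W$. The étale homotopy type of its source is the set $W(z)$. Pulling back and passing to the colimit over $U$, we obtain a natural map of loop spaces $(\F_W)_z\to\Map(W(z),K)$. On $\pi_n$ it is the first map in \eqref{eqn:finite}, and on $\pi_{n-s}$ for $0<s\leq n$ it is the map $(R^sf_*M)_z\to0$. Hence it is an equivalence.
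\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:commute}
If $I$ is a category with finitely many morphisms, then $I$-indexed limits of $n$-truncated spaces commute with filtered colimits.
\end{lemma}

\begin{proof}
The limit of a diagram $D$ is the totalization of the cosimplicial space $[m]\mapsto\prod_{i_0\to\dotsb\to i_m}D(i_m)$ \cite[XI, \S5]{BK}, and these products are finite. The totalization of a cosimplicial $n$-truncated space agrees with the partial totalization $\mathrm{Tot}_{n+1}$, which is a finite limit. Finally, finite limits of spaces commute with filtered colimits.
\end{proof}

Let $G$ be a finite group. Its orbit category $\Orb(G)$ consists of the $G$-sets $G/H$ and the equivariant maps between them; we denote the object $G/H$ simply by $H$. If $G$ acts on a separated $Z$-scheme $Y$ by $Z$-automorphisms, the fixed loci $Y^H$ are closed subschemes of $Y$. They form a functor from $\Orb(G)^\op$ to $Z$-schemes, given on points by $Y^H(-)=\Hom_G(G/H,Y(-))$.

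\begin{proposition}\label{prop:quotient}
Let $Y$ be a scheme with an action of $G$ and let $Y\to Z$ be a finite $G$-invariant morphism. Suppose that $Y(z)$ consists of exactly one orbit for every geometric point $z$ of $Z$. Then the map
\[
\colim_{H\in\Orb(G)^\op}\Pet(Y^H)\to\Pet Z
\]
induces an isomorphism on $H^*(-,M)$ for every abelian group $M$.
\end{proposition}

\begin{proof}
Applying $\Map(-,K)$ to this map gives the global sections of the morphism
\[
\F_Z\to\lim_{H\in\Orb(G)}\F_{Y^H}
\]
of étale sheaves on $Z$, so it is enough to show that the latter is an equivalence. Both sheaves are $n$-truncated, so this can be checked on the stalk at each geometric point $z$. Limits of sheaves are computed sectionwise and stalks are filtered colimits of sections, so the stalk commutes with the limit by Lemma~\ref{lem:commute}. Each $Y^H$ is finite over $Z$. By Lemma~\ref{lem:stalk}, the map on stalks is therefore the diagonal
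\[
K\to\lim_{H\in\Orb(G)}\Map\bigl(\Hom_G(G/H,Y(z)),K\bigr).
\]
The target is the space of maps from the presheaf $\Hom_G(-,Y(z))$ on $\Orb(G)$ to the constant presheaf $K$. Since $Y(z)$ is an orbit, the former presheaf is representable, and the diagonal is an equivalence by the Yoneda lemma.
\end{proof}

\section{Cartesian powers}

From now on $k$ is a separably closed field in which $l$ is invertible, and products of schemes are taken over $k$. For $k$-schemes $V$ and $W$ of finite type and a $\Z/l$-module $M$, the canonical maps
\begin{align}
H^*(W)\otimes M&\to H^*(W,M),\label{eqn:sums}\\
H^*(V)\otimes H^*(W)&\to H^*(V\times W)\label{eqn:kunneth}
\end{align}
are isomorphisms. The first is one because the étale cohomology of a Noetherian scheme commutes with direct sums \cite[VII, 3.3]{SGA4}. The second is the ordinary Künneth formula \cite[Th.~finitude, Corollaire 1.11]{SGA4.5}.

\begin{proposition}\label{prop:powers}
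For $X$ of finite type over $k$ and $r\geq0$, the map $\Pet(X^r)\to(\Pet X)^r$ is a $\Z/l$-homological equivalence.
\end{proposition}

\begin{proof}
Let $M$ be a $\Z/l$-module, write $\Pet X=P=(P_i)_i$, and let $Q=(Q_j)_j$ be any pro-space. The Künneth theorem for the homology of spaces gives
\begin{align*}
H^n(P_i\times Q_j,M)&\cong\bigoplus_{a+b=n}\Hom\bigl(H_a(P_i)\otimes H_b(Q_j),M\bigr)\\
&\cong\bigoplus_{a+b=n}H^a\bigl(P_i,H^b(Q_j,M)\bigr).
\end{align*}
In these terms the cross product is, up to sign, the sum of the canonical maps $H^a(P_i)\otimes H^b(Q_j,M)\to H^a(P_i,H^b(Q_j,M))$. By \eqref{eqn:sums}, these become isomorphisms in the colimit over $i$. Taking next the colimit over $j$, we see that the cross product
\[
H^*(P)\otimes H^*(Q,M)\to H^*(P\times Q,M)
\]
is an isomorphism. By induction on $r$, so is the first map in
\[
H^*(X)^{\otimes r}\otimes M\to H^*(P^r,M)\to H^*(X^r,M).
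\]
The composite is the cross product in étale cohomology. It is an isomorphism by \eqref{eqn:sums} and \eqref{eqn:kunneth} (for $r=0$, because $k$ is separably closed). Hence the second map is an isomorphism, and Lemma~\ref{lem:homological} applies.
\end{proof}

\section{The symmetric Künneth theorem}

Let $d\geq0$ and $G=\Sigma_d$. The set $o(H)$ of $H$-orbits in $\{1,\dotsc,d\}$ equals $(G/H\times\{1,\dotsc,d\})/G$, and so it is a covariant functor of $H\in\Orb(G)$. Following \cite[\S2]{Hoyois}, the \emph{strict symmetric power} of a pro-space $P$ is
\[
\Sym^dP=\colim_{H\in\Orb(G)^\op}P^{o(H)}.
\]
For a quasi-projective $k$-scheme $X$, we write $\Sym^dX$ for the quotient scheme $X^d/G$. A tuple is fixed by $H$ precisely when it is constant on the $H$-orbits, so $(X^d)^H=X^{o(H)}$, naturally in $H\in\Orb(G)$. We recall the classical proof that Proposition~\ref{prop:quotient} applies to this action.

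\begin{lemma}\label{lem:orbits}
The morphism $X^d\to\Sym^dX$ is finite, and $X^d(z)$ consists of exactly one orbit for every geometric point $z$ of $\Sym^dX$.
\end{lemma}

\begin{proof}
As $X^d$ is quasi-projective, the morphism has the form $\Spec A\to\Spec A^G$ locally on the target \cite[V, 1.8]{SGA1}. Let $a_1,\dotsc,a_m$ generate the $k$-algebra $A$. Each $a_j$ is a root of $\prod_g(t-ga_j)\in A^G[t]$. Thus $A$ is finite over $A^G$, and every homomorphism from $A^G$ to an algebraically closed field $\Omega$ extends to $A$. Two extensions $\varphi$ and $\psi$ agree on the coefficients of the invariant polynomial $\prod_g(t-\sum_ju_j\,ga_j)$. By unique factorization in $\Omega[t,u_1,\dotsc,u_m]$, there is a $g\in G$ with $\psi(a_j)=\varphi(ga_j)$ for all $j$. Hence $\psi=\varphi\circ g$.
\end{proof}

\begin{theorem}[Hoyois]\label{thm:main}
Suppose that $X$ is quasi-projective over a separably closed field $k$ and that the prime $l$ is invertible in $k$. For $\tau\in\{\et,\qfh,\h\}$ and $d\geq0$, both of the canonical maps
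\[
\Ptau(\Sym^dX)\xleftarrow{\ \alpha\ }\colim_{H\in\Orb(\Sigma_d)^\op}\Ptau(X^{o(H)})\xrightarrow{\ \beta\ }\Sym^d\Ptau(X)
\]
are $\Z/l$-homological equivalences. They therefore induce an equivalence
\[
L_{\Z/l}\Ptau(\Sym^dX)\simeq L_{\Z/l}\Sym^d\Ptau(X),
\]
natural in $X$.
\end{theorem}

\begin{proof}
Let $\tau=\et$. By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:orbits}, $\alpha$ induces an isomorphism on cohomology with any constant coefficients. The map $\beta$ is the colimit of the maps $\Pet(X^{o(H)})\to(\Pet X)^{o(H)}$, which are $\Z/l$-homological equivalences by Proposition~\ref{prop:powers}. Both claims now follow from Lemma~\ref{lem:homological}.

For the other two topologies we quote the comparison theorem \cite[Theorems 3.4.4 and 3.4.5]{Voevodsky}, \cite[\S10]{SV}: if $W$ is of finite type over a field and $M$ is a torsion abelian group, the maps $H^*_\et(W,M)\to H^*_\qfh(W,M)\to H^*_\h(W,M)$ are isomorphisms. By Lemma~\ref{lem:homological}, each of the three terms of the diagram for $\tau$ then maps to the corresponding term of the étale diagram by a $\Z/l$-homological equivalence. These maps commute with $\alpha$ and $\beta$, so the result follows from the étale case.
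\end{proof}

\begin{remark}
Section~\ref{sec:quotients} and Lemma~\ref{lem:orbits} use no hypothesis on $k$ or $l$. Thus, for $\tau=\et$, the map $\alpha$ is an isomorphism on cohomology with arbitrary constant coefficients over any field. Only the points of the geometric fibers matter, which is why nothing changes when the characteristic divides $d!$.
\end{remark}

\begin{remark}\label{rmk:kunneth}
Let $d=2$ and $X=V\amalg W$. Then $V\times W$ is a summand of $\Sym^2X$, and the corresponding summand of $\beta$ is the map $\Pet(V\times W)\to\Pet V\times\Pet W$. Hence any proof of Theorem~\ref{thm:main} must either quote or reprove the ordinary Künneth formula for quasi-projective schemes.
\end{remark}

\end{document}
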